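\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\wt}{\widetilde}

\title{Whitehead Products and Cone Decompositions of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The Whitehead product is the attaching map of the top cell in a product of two spheres. More generally, $SA\times SB$ is the mapping cone of a map $S(A\wedge B)\to SA\vee SB$ (\cite{A}). Building on work of Theriault \cite{T}, Gray \cite{G} extended this to simply connected co-H spaces $G$ and $H$. He constructed a co-H space $G\circ H$ with $S(G\circ H)\simeq G\wedge H$, and a map $\W\colon G\circ H\to G\vee H$ for which
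\begin{equation}\label{eq1}
(G\vee H)\cup_{\W}C(G\circ H)\simeq G\times H .
\end{equation}
Call a pair $(M,V)$ \emph{principal}, with \emph{attaching space} $Z$, if there is a map $Z\to V$ such that the inclusion of $V$ extends to a homotopy equivalence $V\cup CZ\to M$. Thus Gray proved that $(G\times H,G\vee H)$ is principal.

His theorem has two hypotheses: the factors have Lusternik--Schnirelmann category at most one, and they are simply connected. We give a relative version which applies to spaces of any category, determine how far simple connectivity can be relaxed, and prove a cone decomposition of products which needs neither hypothesis.

For a pair $(X,A)$ let $F_A$ be the homotopy fiber of $A\to X$. We say that the pair is \emph{split} if the natural map $\epsilon_A\colon SF_A\to X/A$ has a right homotopy inverse. The pair $(X,*)$ is split exactly when $X$ is a co-H space. Principal pairs are split, and so is $(X,A)$ whenever $X=A\cup U$ for a subcomplex $U$ which is contractible in $X$.

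\begin{theorem}\label{th1}
Let $(X,A)$ and $(Y,B)$ be split pairs, with $X,Y$ simply connected and $A,B$ connected. Then $X/A$ and $Y/B$ are simply connected co-H spaces, and
\[
(X\times Y,\ A\times Y\cup X\times B)
\]
is principal with attaching space $(X/A)\circ(Y/B)$.
\end{theorem}

The case $A=B=*$ is \eqref{eq1}. For two principal pairs the existence of such a cone is classical; see \cite{M}.

Call a space \emph{standard} if it is homotopy equivalent to the wedge of a simply connected co-H space and a possibly empty family of circles. All suspensions are standard. Ganea \cite{Ga2} asked whether all connected co-H spaces are, and Iwase \cite{I} showed that they are not. Criteria in terms of the comultiplication go back to \cite{HMR}. The next result assumes no comultiplication.

\begin{theorem}\label{th2}
For a connected space $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is standard;
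\item[(b)] $(G\times H,G\vee H)$ is principal for every standard $H$;
\item[(c)] $(G\times S^1,G\vee S^1)$ is principal.
\end{itemize}
In \textup{(b)} the attaching space can be taken to be standard.
\end{theorem}

So the standard spaces form the largest class which contains the circle and on which Gray's theorem holds.

For the remaining co-H spaces a homological form of \eqref{eq1} survives, but \eqref{eq1} itself can fail even when the other factor is simply connected. Put $\Lambda=\Z[x^{\pm1}]=\Z[\pi_1S^1]$ and let $\alpha$ generate $\pi_8(S^5)=\Z/24$. Then $\pi_8(S^1\vee S^5)=(\Lambda/24)\alpha$. For a unit $u\in\Lambda/24$ with $u(1)=1$, set
\[
G_u=(S^1\vee S^5)\cup_{u\alpha}e^9 .
\]
These complexes are modelled on Iwase's example, which is essentially the case $u=9-8x$.

\begin{theorem}\label{th3}
\textup{(a)} For any connected co-H spaces $G$ and $H$ there are a standard space $Z$ with $SZ\simeq G\wedge H$ and a map $Z\to G\vee H$ such that the inclusion extends to a map $(G\vee H)\cup CZ\to G\times H$ inducing isomorphisms on $\pi_1$ and on integral homology.

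\textup{(b)} Each $G_u$ is a co-H space. If $H$ is a wedge of $r\geqslant1$ spheres of dimension $k\geqslant1$, then $(G_u\times H,G_u\vee H)$ is principal if and only if $u^r=x^j$ for some $j\in\Z$.
\end{theorem}

For $u=9-8x$ the condition never holds: reduction mod $8$ gives $j=0$, and reduction mod $3$ gives $j=r$. For $u=13+12x$ we have $u^2=1$, and it holds exactly when $r$ is even.

Our last result has no hypothesis on the fundamental group or on the category. Write $\cat X\leqslant m$ if $X$ is covered by $m+1$ open sets, each contractible in $X$. Write $\Cat X\leqslant m$ if the homotopy type of $X$ can be built from a point by $m$ successive mapping cones. This \emph{cone length} equals the strong category \cite{Ga1}, and it is either $\cat X$ or $\cat X+1$ \cite{Ta}.

\begin{theorem}\label{th4}
If $X$ and $Y$ are connected and neither is contractible, then
\[
\Cat(X\times Y)\leqslant\cat X+\cat Y .
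\]
\end{theorem}

In particular, any product of two connected co-H spaces is the mapping cone of a map into a suspension, even when \eqref{eq1} fails. The closest earlier results are Takens' inequality \cite{Ta}
\[
\Cat(X\times Y)\leqslant\cat X+\max(\Cat Y,1),
\]
and the theorem of Arkowitz and Stanley \cite{AS}, who obtained the bound $2$ for a product of two co-H spaces and so solved a problem of Ganea. Theorem~\ref{th4} improves Takens' bound whenever both factors have $\Cat>\cat$. Such spaces exist in every positive category \cite{S}; see \cite{D,PT} for rational examples. Products of spheres show that the bound is sharp. A point and a co-H space which is not a suspension show that contractible factors must be excluded.

We make no claim of naturality for the maps in Theorems \ref{th2} and~\ref{th3}. We also leave open whether, for simply connected spaces of higher category, $X\times Y$ can always be built from $X\vee Y$ itself with $\cat X+\cat Y-1$ cones.

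Spaces are compactly generated and of CW homotopy type, and the inclusion in a pair is a cofibration. Homology is integral unless a field is mentioned. A map which is a homology isomorphism over every field is one over $\Z$. References to \cite{G} use the numbering of the arXiv version.

Section~\ref{s1} collects three lemmas. Theorems \ref{th1} and \ref{th3}(a) are deduced from \ref{p2.1} in section~\ref{s2}. Section~\ref{s3} contains the proofs of Theorems \ref{th2} and \ref{th3}(b). Theorem~\ref{th4} is deduced from \ref{p4.2} in section~\ref{s4}, which is independent of the others.

\section{}\label{s1}

We begin with a test for principal pairs and a way of producing attaching spaces. A map $\phi\colon(CZ,Z)\to(M,V)$ determines an extension $\hat\phi\colon V\cup CZ\to M$ of the inclusion. Let $\wt M\to M$ be a regular covering with group $\pi$, and let $\wt V$ be the preimage of $V$. A lift of $\phi$ and its translates give a homomorphism of $\Z\pi$-modules
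\[
\Phi\colon\Z\pi\otimes H_*(CZ,Z)\to H_*(\wt M,\wt V).
\]

\begin{lemma}\label{l1.1}
Let $M$ and $V$ be connected. If $\hat\phi$ is a homotopy equivalence, then $\Phi$ is an isomorphism. Conversely, $\hat\phi$ is a homotopy equivalence if it is an isomorphism on $\pi_1$ and $\Phi$ is an isomorphism for the universal cover.
\end{lemma}

\begin{proof}
The induced covering of $V\cup CZ$ is $\wt V$ with one copy of $CZ$ attached for each element of $\pi$. Apply the five lemma and Whitehead's theorem.
\end{proof}

\begin{lemma}\label{l1.2}
Suppose each $(G_\lambda\times H,G_\lambda\vee H)$ is principal with attaching space $Z_\lambda$, and put $G=\bigvee G_\lambda$. Then $(G\times H,G\vee H)$ is principal with attaching space $\bigvee Z_\lambda$.
\end{lemma}

\begin{proof}
The space $G\times H$ is the union of the $G_\lambda\times H$ along $H$. The given equivalences are equivalences relative to $G_\lambda\vee H$, so they can be glued.
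\end{proof}

The next lemma is, up to a sign, \cite[Proposition 1.1]{G}.

\begin{lemma}\label{l1.3}
Let $K$ be a simply connected suspension and $e\colon K\to K$ a map with $e_*^2=e_*$ over every field. Then the telescope $T(e)$ is a retract of $K$, by a map $\psi\colon T(e)\to K$ which carries $\wt H_*(T(e))$ isomorphically onto $\im e_*$ over every field.
\end{lemma}

\begin{proof}
In reduced homology the composite $K\to K\vee K\to T(e)\vee T(1-e)$ is the pair of projections onto the quotients by $\ker e_*$ and $\ker(1-e_*)$. It is therefore a homotopy equivalence. Let $\psi$ be the restriction of its inverse to $T(e)$. The image of $\psi_*$ is $\ker(1-e_*)=\im e_*$.
\end{proof}

We shall also use the fact that every suspension $SD$ is equivalent to $\Theta\vee K$, where $\Theta$ is a wedge of circles and $K$ is a simply connected suspension. One takes for $K$ the wedge of the suspensions of the components of $D$.

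\section{}\label{s2}

Here we adapt Gray's telescope to pairs. Let $\Pa X\to X$ be the path fibration. We take $F_A$ to be the preimage of $A$, so that $\epsilon_A$ is the map $SF_A\simeq\Pa X/F_A\to X/A$.

A map $(U,U_0)\to(X,A)$ for which $U\to X$ is null homotopic lifts to $(\Pa X,F_A)$. If it induces an equivalence $U/U_0\to X/A$, then $(X,A)$ is split. This justifies the two classes of examples given before Theorem~\ref{th1}.

Put $V=A\times Y\cup X\times B$. Its preimage in $\Pa X\times\Pa Y$ is
\[
J=F_A\times\Pa Y\cup\Pa X\times F_B\simeq F_A*F_B\simeq SF_A\wedge F_B ,
\]
and this is the homotopy fiber of $V\to X\times Y$. Let
\[
\sigma\colon\wt H_*(J)\cong H_{*+1}(\Pa X\times\Pa Y,J)\to H_{*+1}(X\times Y,V)
\]
be induced by the projection. Any map $\psi\colon Z\to J$ extends to a map of $CZ$ into $\Pa X\times\Pa Y$. It therefore yields a map $(CZ,Z)\to(X\times Y,V)$, which induces $\sigma\psi_*$ in homology.

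\begin{proposition}\label{p2.1}
Let $(X,A)$ and $(Y,B)$ be split, with $X$ and $Y$ connected. There is a map $e\colon J\to J$ such that, over every field, $e_*$ is idempotent and $\sigma$ carries $\im e_*$ isomorphically onto $H_{*+1}(X\times Y,V)$.
\end{proposition}

\begin{proof}
Choose right inverses $\nu_A,\nu_B$ of $\epsilon_A,\epsilon_B$. On $SF_A\wedge F_B$ put
\[
e_1=\nu_A\epsilon_A\wedge1,\qquad e_2=1\wedge\nu_B\epsilon_B,\qquad e=e_1e_2 .
\]
Here the suspension coordinate is grouped with $F_A$ in $e_1$ and with $F_B$ in $e_2$.

The K\"unneth theorem identifies $\wt H_*(J)$, after a shift of degree, with $\wt H_*(SF_A)\otimes\wt H_*(SF_B)$. Under this identification $\sigma$ is $\epsilon_{A*}\otimes\epsilon_{B*}$, up to a sign depending only on the bidegree. Also $e_{1*}=a\otimes1$ and $e_{2*}=1\otimes b$, where $a=(\nu_A\epsilon_A)_*$ and $b=(\nu_B\epsilon_B)_*$. No sign occurs here, since the suspension coordinate is moved and then moved back.

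Thus $e_*=a\otimes b$ is idempotent, with image $\im a\otimes\im b$. Finally, $\epsilon_{A*}$ maps $\im a$ isomorphically onto $H_*(X,A)$, and similarly for $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The fibers $F_A$ and $F_B$ are connected. Hence the retracts $X/A$ of $SF_A$ and $Y/B$ of $SF_B$ are simply connected co-H spaces. Moreover $J$ is simply connected, and therefore so is $V$.

Apply \ref{l1.3} to the map $e$ of \ref{p2.1}. The map $\psi\colon T(e)\to J$ yields a map $(CT(e),T(e))\to(X\times Y,V)$ which is a homology isomorphism over every field. By \ref{l1.1} the pair is principal with attaching space $T(e)$. By \cite[Proposition 2.4]{G}, the Theriault product may be computed by this telescope from any presentations of its factors as retracts of suspensions. So $T(e)\simeq(X/A)\circ(Y/B)$.
\end{proof}

Higher Whitehead products for co-H spaces were defined in \cite{GM}. Since principal pairs are split, induction on $n$ gives the following cone decomposition.

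\begin{corollary}
If $G_1,\dots,G_n$ are simply connected co-H spaces and $n\geqslant2$, then their product and their fat wedge form a principal pair. The attaching space can be taken to be a co-H space whose suspension is $G_1\wedge\dots\wedge G_n$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th3}\textup{(a)}]
Apply \ref{p2.1} to $(G,*)$ and $(H,*)$, and write $J\simeq\Theta\vee K$ as in section~\ref{s1}. The composite $e'\colon K\to J\xrightarrow{e}J\to K$ agrees with $e$ on homology in degrees at least $2$, so \ref{l1.3} applies to it. We obtain a simply connected co-H space $T=T(e')$ and a map $(CT,T)\to(G\times H,G\vee H)$. Over every field this map is a homology isomorphism in degrees at least $3$.

The groups $\pi_1G$ and $\pi_1H$ are retracts of free groups, hence free. Each pair of basis elements gives a torus in $G\times H$, whose top cell is attached to $G\vee H$ by their commutator. These cells form a basis of
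\[
H_2(G\times H,G\vee H)=H_1G\otimes H_1H .
\]
Let $Z$ be the wedge of $T$ and one circle for each such cell. Then the map $(G\vee H)\cup CZ\to G\times H$ is an isomorphism on homology, and on $\pi_1$ by Van Kampen's theorem. The induced map $SZ\to G\wedge H$ is a homology isomorphism of simply connected spaces, hence an equivalence.
\end{proof}

\section{}\label{s3}

We now take the fundamental group into account, beginning with the positive half of Theorem~\ref{th2}.

\begin{proposition}\label{p3.1}
Let $G=G'\vee\bigvee_IS^1$ and $H=H'\vee\bigvee_{I'}S^1$, where $G'$ and $H'$ are simply connected co-H spaces. Then $(G\times H,G\vee H)$ is principal with attaching space
\[
(G'\circ H')\vee\bigvee_{I'}G'\vee\bigvee_IH'\vee\bigvee_{I\times I'}S^1 .
\]
\end{proposition}

\begin{proof}
By \ref{l1.2} and symmetry there are three cases. Two simply connected factors are covered by Theorem~\ref{th1}, and two circles by the torus. It remains to treat $G$ simply connected and $H=S^1$.

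Let $\nu$ be a right inverse of $\epsilon\colon S\Omega G\to G$. Let $j\colon G\to G\vee S^1$ be the inclusion and $t$ a generator of $\pi_1S^1$. Put
\[
\W=(t\cdot j\epsilon-j\epsilon)\nu\colon G\to G\vee S^1 .
\]
In $G\times S^1$ the maps $t\cdot j$ and $j$ become homotopic, so $\W$ becomes null homotopic. This gives a map $\phi\colon (CG,G)\to(G\times S^1,G\vee S^1)$, and $\hat\phi$ is an isomorphism on $\pi_1$.

The universal cover $\wt V$ of $G\vee S^1$ has reduced homology $\wt H_*(G)[t^{\pm1}]$. The boundary map identifies $H_{*+1}(G\times\R,\wt V)$ with $(t-1)\wt H_*(G)[t^{\pm1}]$. A lift of $\W$ sends $\xi$ to $(t-1)\xi$. Hence $\Phi$ is an isomorphism, and \ref{l1.1} applies.
\end{proof}

Since (b) obviously implies (c), the next result completes the proof of Theorem~\ref{th2}.

\begin{proposition}\label{p3.2}
If $G$ is connected and $(G\times S^1,G\vee S^1)$ is principal, then $G$ is standard.
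\end{proposition}

\begin{proof}
Let $\phi\colon(CZ,Z)\to(G\times S^1,G\vee S^1)$ exhibit the pair as principal. Put $\pi=\pi_1G$, and identify $\pi$ with the fiber over the base point in the universal cover $\wt G$. Lift $\phi$ through the maps of pairs
\[
(\Pa G,\Omega G)\times(\R,\Z)\to(\wt G,\pi)\times(\R,\Z)\to(G\times S^1,G\vee S^1).
\]
Write the first pair as $(\Pa G\times\R,J)$, so that $J=\Pa G\times\Z\cup\Omega G\times\R$. Let $\lambda\colon Z\to J$ be the restriction of the lift.

The middle pair has homology $H_i(\wt G,\pi)[t^{\pm1}]$ in degree $i+1$, where $t^n$ corresponds to the interval $[n,n+1]$. Define
\[
\tau\colon\wt H_i(J)\cong H_{i+1}(\Pa G\times\R,J)\to H_i(\wt G,\pi)[t^{\pm1}]\xrightarrow{t=1}H_i(\wt G,\pi).
\]
By \ref{l1.1}, $\Phi$ is an isomorphism of $\Z\pi[t^{\pm1}]$-modules. Setting $t=1$, we find that $\tau\lambda_*$ extends to an isomorphism
\begin{equation}\label{eq2}
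\Z\pi\otimes\wt H_i(Z)\cong H_i(\wt G,\pi)\qquad(i\geqslant0).
\end{equation}

\emph{Step 1: the fundamental group.} The case $i=0$ shows that $Z$ is connected. For $i=1$ the right side of \eqref{eq2} is the augmentation ideal of $\Z\pi$, which is a free abelian group. So its subgroup $H_1(Z)$ is free abelian, and the augmentation ideal is a free $\Z\pi$-module. Thus $\pi$ has cohomological dimension at most one. By the theorem of Stallings and Swan \cite{St,Sw}, such a group is free.

We may therefore assume that $G$ contains a wedge of circles $B$ with $\pi_1B\cong\pi$. Its preimage $\wt B\subset\wt G$ is a tree containing $\pi$, and $\wt G/\wt B\simeq\wt G$. For $i\geqslant2$ we identify the groups $H_i(\wt G)$, $H_i(\wt G,\pi)$ and $H_i(\wt G/\wt B)$.

\emph{Step 2: realizing $\tau$ by a map.} The space $J$ is the union of the subspaces
\[
J_n=\Pa G\times\{n,n+1\}\cup\Omega G\times[n,n+1]\simeq S\Omega G\qquad(n\in\Z).
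\]
Consecutive ones meet in a contractible set, and the others are disjoint. So $J\simeq\bigvee J_n$, and $J$ is a suspension.

Map $J_n$ to $\wt G/\wt B$ by the projection on $\Pa G\times\{n+1\}$ and by the constant map elsewhere. This is continuous because $\Omega G$ projects into $\wt B$. On $H_i$ for $i\geqslant2$ it induces the restriction of $\tau$, up to a sign depending only on $i$. Using $J\simeq\bigvee J_n$, we obtain a map $h\colon J\to\wt G$ with $h_*=\pm\tau$ in these degrees.

Write $J\simeq\Theta\vee K$ as in section~\ref{s1}. Since $\wt G$ is simply connected, $h$ factors through the projection onto $K$. So $h\lambda$ is a composite $Z\to K\to\wt G$.

\emph{Step 3: making $Z$ simply connected.} Attach $2$-cells to $Z$ along loops representing a basis of $H_1(Z)$. The resulting complex $Z_1$ has $H_1=0$ and the same homology as $Z$ in degrees at least $2$. The plus construction \cite[Proposition 4.40]{H} embeds $Z_1$ in a simply connected complex $Z'$ with $H_*(Z',Z_1)=0$. As $K$ is simply connected, the map $Z\to K$ extends over $Z_1$, and then over $Z'$ by obstruction theory.

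The inclusion of $B$ and the composite $Z'\to K\to\wt G\to G$ define a map $B\vee Z'\to G$. It is an isomorphism on $\pi_1$, and by \eqref{eq2} it is an isomorphism on the homology of universal covers. Hence $G\simeq B\vee Z'$. Finally, the composite
\[
Z'\to K\to G\simeq B\vee Z'\to Z'
\]
is homotopic to the identity. So $Z'$ is a retract of a suspension, that is, a co-H space.
\end{proof}

We turn to the spaces $G_u$. Put $N=S^5\cup_\alpha e^9$. Since $\alpha$ is a suspension, so is $N$. The group $\pi_8(S^1\vee\bigvee_rS^5)$ is $(\Lambda/24)^r$, because Whitehead products of $5$-spheres first appear in degree $9$. For an $r\times r$ matrix $U$ over $\Lambda/24$, let $G(U)$ be obtained from $S^1\vee\bigvee_rS^5$ by attaching $9$-cells along the columns of $U$.

\begin{lemma}\label{l3.3}
Let $U$ be a diagonal matrix over $\Lambda/24$ whose determinant is a power of $x$. Then $G(U)\simeq S^1\vee\bigvee_rN$, by an equivalence which is the identity on $S^1$.
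\end{lemma}

\begin{proof}
For a unit $v$, the matrix $\diag(v,v^{-1})$ is a product of elementary matrices. Hence $U$ is the product of $\diag(x^j,1,\dots,1)$ and elementary matrices, and so it lifts to $GL_r(\Lambda)$. The lift is realized on $\pi_5$ by a self-equivalence of $S^1\vee\bigvee_rS^5$ which fixes $S^1$. This equivalence induces $U$ on $\pi_8$, so it carries the attaching maps of $S^1\vee\bigvee_rN$ to those of $G(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}\textup{(b)}]
The space $G=G_u$ is a retract of $G(\diag(u,u^{-1}))$, which is a suspension by \ref{l3.3}. So $G$ is a co-H space. Write $\R\subset\wt G$ for the preimage of $S^1$. Then $\wt G\simeq\wt G/\R$ is the mapping cone of
\[
u\alpha\colon\bigvee_\Z S^8\to\bigvee_\Z S^5 ,
\]
and in particular it is a suspension.

Suppose the pair is principal with attaching space $Z$. Since $u(1)=1$, we have $SG\simeq S^2\vee SN$. So $SZ\simeq G\wedge H$ is the wedge of $Y=\bigvee_rS^kN$ and $r$ spheres of dimension $k+1$. Apply \ref{l1.1} to the covering $\wt G\times H$, and collapse $\R\times H\cup\wt G\times*$. This gives a map
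\[
f\colon Y\to SZ\to Y'=(\wt G/\R)\wedge H
\]
which carries $\Z$-bases of $H_{k+5}(Y)$ and $H_{k+9}(Y)$ to $\Lambda$-bases of the corresponding groups of $Y'$. With respect to the cells, let $M_5,M_9\in GL_r(\Lambda)$ be its matrices in these two degrees.

Apart from the base point, $Y$ and $Y'$ have cells only in dimensions $k+5$ and $k+9$. The homomorphism
\[
H_{k+9}(Y)\cong\pi_{k+9}(Y,Y^{(k+5)})\to\pi_{k+8}(Y^{(k+5)})\cong H_{k+5}(Y)\otimes\Z/24
\]
is natural for cellular maps of such complexes. Its matrix is the identity for $Y$, and is multiplication by $u$ for $Y'$. Therefore $uM_9\equiv M_5\pmod{24}$. The units of $\Lambda$ are the elements $\pm x^j$, so taking determinants gives $u^r=\pm x^j$. Evaluating at $x=1$ shows that the sign is $+$.

Conversely, suppose $u^r=x^j$. Put $\pi'=\pi_1H$. The group $H_*(\wt H,\pi')$ is a free $\Z\pi'$-module on lifts $h_1,\dots,h_r$ of the $k$-cells. The relative homology that occurs in \ref{l1.1} for the universal cover is
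\[
H_*(\wt G,\Z)\otimes H_k(\wt H,\pi'),
\]
where $\Z\subset\R$ is the fiber over the base point. It is nonzero only in degrees $k+1$, $k+5$ and $k+9$. In degree $k+1$ the top cells of the $r$ subspaces $S^1\times S^k$ give a basis over $\Z[\pi_1G\times\pi']$.

Since $\wt G$ is a suspension, the classical Whitehead products of $\wt G\to G$ with the $r$ spheres give a map
\[
(CZ_1,Z_1)\to(G\times H,G\vee H),\qquad Z_1=\bigvee_rS^{k-1}\wt G .
\]
On the $i$th summand its lift induces $\xi\mapsto\pm\xi\times h_i$ for $\xi\in\wt H_*(\wt G)$, as it is a product of characteristic maps.

The universal cover of $G(uI_r)$ is equivalent to $\bigvee_r\wt G$, compatibly with the action of $\Lambda$ on homology. So \ref{l3.3} provides a map $g\colon\bigvee_rN\to\bigvee_r\wt G$ which carries a $\Z$-basis of reduced homology to a $\Lambda$-basis. Take
\[
Z=\bigvee_rS^k\vee\bigvee_rS^{k-1}N ,
\]
and use the top cells above on the first part and $S^{k-1}g$ on the second. Then $\Phi$ is an isomorphism. The map $\hat\phi$ is an isomorphism on $\pi_1$: for $k\geqslant2$ the space $Z$ is simply connected, and for $k=1$ its circles kill exactly the required commutators. By \ref{l1.1} the pair is principal.
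\end{proof}

\section{}\label{s4}

This section uses no homology. We cone off the members of a categorical cover, as Takens \cite{Ta} does, and then cancel the suspensions which this creates. The point is that in a product the cancelling cones can be added without increasing the number of sets in the cover. Cones and suspensions are unreduced in this section.

\begin{lemma}\label{l4.1}
If a connected CW complex $M$ is covered by open sets $O_0,\dots,O_k$ all of whose path components are contractible, then $\Cat M\leqslant k$.
\end{lemma}

\begin{proof}
We work up to weak equivalence. The space $M_c=O_0\cup\dots\cup O_c$ is the homotopy pushout of
\[
M_{c-1}\leftarrow M_{c-1}\cap O_c\to O_c .
\]
So it is obtained from $M_{c-1}$ by attaching a family of cones, where the cone on the empty set is a point. We show by induction that every component of $M_c$ has cone length at most $c$. This is clear for $c=0$.

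A cone on a space $D$ may be replaced by cones on the components of $D$, together with arcs joining their vertices to a new point. Hence a component of $M_c$ is equivalent to a wedge of circles and of spaces $L\cup\bigcup_\beta CD_\beta$, where $L$ is a component of $M_{c-1}$ and each $D_\beta$ is connected. Such a space is equivalent to $L\cup C(\bigvee D_\beta)$, so it has cone length at most $c$. The same bound holds for the wedge, since $c\geqslant1$.
\end{proof}

A \emph{coloring} of a simplicial complex $K$ by $0,\dots,k$ is any function from its vertices to $\{0,\dots,k\}$. Let $K_c$ be the full subcomplex on the vertices of color $c$, and let $O_c$ be the union of the open stars of these vertices. The sets $O_c$ form an open cover, and $O_c$ deformation retracts onto $K_c$. A subcomplex \emph{misses} $c$ if it has no vertex of color $c$. It is then disjoint from $O_c$.

\begin{proposition}\label{p4.2}
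Let $K$ be a connected simplicial complex colored by $0,\dots,k$. Suppose that each component $D$ of each $K_c$ lies in a subcomplex $L_D$ such that $D\to L_D$ is null homotopic and $L_D$ misses some color $c(D)\in\{0,\dots,k\}$. Then $\Cat K\leqslant k$.
\end{proposition}

\begin{proof}
Form $K'$ by attaching a simplicial cone $C_+D$ to each $D$, and give its vertex the color of $D$. The components of the $K'_c$ are these cones. So the open sets $O_c$ associated with $K'$ have contractible components.

Write $SD=C_+D\cup C_-D$. Define $g_D\colon SD\to K'$ to be the inclusion on $C_+D$ and a cellular null homotopy of $D$ in $L_D$ on $C_-D$. Its image lies in $L_D\cup C_+D$, which misses $c(D)$. Let $M$ be obtained from $K'$ by attaching
\[
C(SD)=SD\times[0,1]/SD\times1
\]
along $g_D$, for every $D$. Then $M$ is also the pushout of
\[
K\leftarrow\coprod_DC_-D\to\coprod_DC(SD).
\]
Each $C_-D\to C(SD)$ is an inclusion of contractible complexes, so $K$ is a deformation retract of $M$.

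Now cover $M$ by the open sets
\[
O'_c=\Big(O_c\cup\bigcup_Dg_D^{-1}(O_c)\times[0,1)\Big)\ \cup\bigcup_{c(D)=c}\big(C(SD)\setminus SD\times0\big).
\]
The part in large parentheses deformation retracts onto $O_c$. If $c(D)=c$, then $g_D^{-1}(O_c)$ is empty, so the open cone on $SD$ is a separate component of $O'_c$. Thus all components of $O'_c$ are contractible, and \ref{l4.1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
We may assume that $X$ and $Y$ are simplicial complexes and that $m=\cat X$ and $n=\cat Y$ are finite. By hypothesis $m,n\geqslant1$.

Cover $X$ by open sets $U_0,\dots,U_m$ which are contractible in $X$. After a subdivision, the closed star of each vertex lies in some $U_i$ \cite[Theorem 16.4]{Mu}. Color the vertex with such an $i$. Then $X_i\subset U_i$, so $X_i\to X$ is null homotopic. Every color occurs, since otherwise the sets $O_i$ would show that $\cat X<m$. Color $Y$ by $0,\dots,n$ in the same way.

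Totally order the vertices of each complex so that the colors are nondecreasing. Give $K=X\times Y$ the product triangulation, whose simplices are the chains of pairs of vertices that project to simplices of both factors. As in the classical proof of the product inequality for $\cat$, give a pair of vertices the sum of their colors. Along a chain both colors are nondecreasing, so their sum is constant only if both are. Hence
\[
K_c=\coprod_{i+j=c}X_i\times Y_j\qquad(0\leqslant c\leqslant m+n).
\]

For any vertex $v$ of $X$, the space $X_i\times Y_j$ is contractible in the subcomplex
\[
L(v,j)=X\times Y_j\cup\{v\}\times Y .
\]
Indeed, it deforms within $X\times Y_j$ into $\{v\}\times Y_j$, and then to a point within $\{v\}\times Y$.

If $j\geqslant1$, choose $v$ of color $m$. Since $m\geqslant1$, the subcomplex $L(v,j)$ misses the color $0$.

If $j=0$, choose $v$ of color $0$. All colors in $L(v,0)$ are at most $\max(m,n)<m+n$, so it misses the color $m+n$.

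Proposition~\ref{p4.2} now gives $\Cat K\leqslant m+n$.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be connected and not contractible. If $\cat(X\times Y)=\cat X+\cat Y$, then $\Cat(X\times Y)=\cat(X\times Y)$. \qed
\end{corollary}

By \cite{FHL}, the hypothesis on the category holds for all simply connected rational spaces with finite Betti numbers. So although category and cone length can differ for such spaces \cite{D,PT}, they agree on every product of two noncontractible ones.

\begin{thebibliography}{HMR}

\bibitem[A]{A} M. Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. 12 (1962), 7--23.

\bibitem[AS]{AS} M. Arkowitz and D. Stanley, \emph{The cone length of a product of co-H-spaces and a problem of Ganea}, Bull. London Math. Soc. 33 (2001), 735--742.

\bibitem[D]{D} N. Dupont, \emph{A counterexample to the Lemaire--Sigrist conjecture}, Topology 38 (1999), 189--196.

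\bibitem[FHL]{FHL} Y. F\'elix, S. Halperin and J.-M. Lemaire, \emph{The rational LS category of products and of Poincar\'e duality complexes}, Topology 37 (1998), 749--756.

\bibitem[Ga1]{Ga1} T. Ganea, \emph{Lusternik--Schnirelmann category and strong category}, Illinois J. Math. 11 (1967), 417--427.

\bibitem[Ga2]{Ga2} T. Ganea, \emph{Some problems on numerical homotopy invariants}, Lecture Notes in Math. 249, Springer, 1971, 23--30.

\bibitem[GM]{GM} M. Golasi\'nski and T. de Melo, \emph{On the higher order exterior and interior Whitehead products}, arXiv:1508.06122.

\bibitem[G]{G} B. Gray, \emph{On generalized Whitehead products}, Trans. Amer. Math. Soc. 363 (2011), 6143--6158; arXiv:0911.3133.

\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{On co-H-spaces}, Comment. Math. Helv. 53 (1978), 1--14.

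\bibitem[I]{I} N. Iwase, \emph{Co-H-spaces and the Ganea conjecture}, Topology 40 (2001), 223--234.

\bibitem[M]{M} H. Marcum, \emph{Cone length of the exterior join}, Glasgow Math. J. 40 (1998), 445--461.

\bibitem[Mu]{Mu} J. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem[PT]{PT} P.-E. Parent and D. Tanr\'e, \emph{Cone length and Lusternik--Schnirelmann category in rational homotopy}, arXiv:2510.12671.

\bibitem[St]{St} J. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968), 312--334.

\bibitem[S]{S} D. Stanley, \emph{Spaces with Lusternik--Schnirelmann category $n$ and cone length $n+1$}, Topology 39 (2000), 985--1019.

\bibitem[Sw]{Sw} R. Swan, \emph{Groups of cohomological dimension one}, J. Algebra 12 (1969), 585--610.

\bibitem[Ta]{Ta} F. Takens, \emph{The Lusternik--Schnirelman categories of a product space}, Compositio Math. 22 (1970), 175--180.

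\bibitem[T]{T} S. Theriault, \emph{Homotopy decompositions involving the loops of coassociative co-H spaces}, Canad. J. Math. 55 (2003), 181--203.

\end{thebibliography}

\end{document}
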